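\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{A short proof of the Alexander-Hirschowitz interpolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alexander-Hirschowitz Theorem determines the dimension of the linear system
of hypersurfaces of $\p^r$ of degree $d$ singular at $n$ general points. We give
a short and self-contained proof, in every degree, which needs no computer
verification. For $d\geq4$ it rests on one explicit limit of linear equations.
For $d=3$ it rests on an elementary statement about skew-symmetric matrices.
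\end{abstract}

\maketitle

\section*{Introduction}

Let $p_1,\dots,p_n$ be general points of the complex projective space $\p^r$, and
let
$$
\LL:=\LL_{r,d}(2^n)
$$
be the linear system of hypersurfaces of degree $d\geq1$ which are singular at all
of them. A double point amounts to $r+1$ linear equations, so the \emph{virtual
dimension} and the \emph{expected dimension} of $\LL$ are
$$
v(\LL):=\binom{r+d}{r}-1-(r+1)n,\qquad e(\LL):=\max\{v(\LL),-1\}.
$$
One always has $\dim(\LL)\geq e(\LL)$. The system is called \emph{non-special} if
equality holds, and \emph{special} otherwise.

\begin{thm}[Alexander-Hirschowitz]\label{AH}
The system $\LL_{r,d}(2^n)$ is special exactly in the following cases:
$$
\begin{array}{c|ccccc}
r & \text{any} & 2 & 3 & 4 & 4\\ \hline
d & 2 & 4 & 4 & 4 & 3\\ \hline
n & 2\leq n\leq r & 5 & 9 & 14 & 7
\end{array}
$$
In each of the last four cases it consists of a single hypersurface.
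\end{thm}

The known proofs proceed by degeneration. The \emph{m\'ethode d'Horace} of
Hirschowitz \cite{H}, which has its roots in the work of Terracini, moves some of
the points to a hyperplane and applies induction on $r$ and $d$. It meets an
arithmetic obstruction, because the points on the hyperplane contribute equations
in blocks of $r$. Alexander and Hirschowitz overcame this with their
\emph{differential} method. Their proof occupies \cite{A,AH1,AH2,AH3}, the paper
\cite{AH1} being devoted to quartics in $\p^5$, and was shortened in \cite{AH4}.

K.~Chandler \cite{Ch1} simplified the case $d\geq4$ by reducing to curvilinear
subschemes, and treated cubics in \cite{Ch2}. The simplest complete proof known to
us is that of M.~C.~Brambilla and G.~Ottaviani \cite{BO}, of which T.~H.~H\`a and
P.~Mantero give a detailed account in \cite{HM}. It follows Chandler for
$d\geq4$. For cubics it specializes the points to a subspace of codimension three,
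and it deals with the kernel of the restriction by three further inductions, which
involve up to three such subspaces. Eight initial cases of these inductions are
left to explicit calculation, for which a computer is used
\cite[Section 5]{BO}.

E.~Postinghel \cite{P} degenerates $\p^r$ itself to a reducible variety, extending
the planar method of C.~Ciliberto and R.~Miranda \cite{CM}. This takes two
degenerations, transversality lemmas, and a study of systems with a point of
multiplicity $d-1$. For cubics she relies on inductions and calculations similar
to those of \cite{BO}.

In this paper we prove Theorem \ref{AH} with all the calculations written out. The
main simplification concerns cubics (Section \ref{cubics}). We keep the subspace
$L$ of codimension three of \cite{BO}, but we describe the kernel explicitly: its
members are given by skew-symmetric matrices, and a double point at a suitable
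place on $L$ makes three entries vanish. The auxiliary inductions of \cite{BO} are
then replaced by a walk around a cycle, and the initial cases are read off from
the Fano plane. To our knowledge this argument is new.

For $d\geq4$ (Section \ref{deg}) the scheme of the induction is that of
\cite{AH4,Ch1,BO}, and Proposition \ref{limit}(i) is a form of the differential
Horace lemma of \cite{AH1} (see also \cite{AH5}). We obtain it by rescaling one
part of the equation of the hypersurface, which is a counterpart in coordinates of
the twist used in \cite{CM,P}. Neither curvilinear schemes nor transversality
statements are needed, and a single inequality serves for empty and for nonempty
systems. Two systems of quartics escape this inequality. The same limit settles
them when it is combined with Terracini's second lemma \cite{T}, in the
infinitesimal form that goes back to \cite{CH}. Ordinary nodes were followed
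through a specialization to a hyperplane also by M.~Mella \cite{M}, who takes
Theorem \ref{AH} as known.

\section{The special cases}\label{specials}

We work with vector spaces of forms rather than with linear systems. Put
$x_+:=\max\{x,0\}$ and
$$
N_{r,d}:=\binom{r+d}{r},\qquad h_{r,d}(n):=\dim\LL_{r,d}(2^n)+1,\qquad
\nu_{r,d}(n):=N_{r,d}-(r+1)n.
$$
Thus $h_{r,d}(n)\geq\nu_{r,d}(n)_+$, and non-speciality means equality. Equality is
clear if $d=1$ or $r\leq1$.

The quadrics singular at $n\leq r+1$ coordinate points are those which do not
involve the corresponding variables. Hence
$h_{r,2}(n)=\binom{r-n+2}{2}=\nu_{r,2}(n)+\binom n2$ for $n\leq r$, and
$h_{r,2}(n)=0$ for $n\geq r+1$. This proves the theorem for $d=2$.

We call the other four cases of the table \emph{sporadic}. In each of them
$\nu_{r,d}(n)\leq0$, and yet the system is nonempty. For $d=4$ we have
$n=N_{r,2}-1$, so the points lie on a quadric, whose square belongs to the system.
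Seven general points of $\p^4$ lie on a rational normal quartic. In suitable
coordinates this is the locus where the matrix $(z_{i+j})_{0\leq i,j\leq2}$ has
rank one, and the determinant of this matrix is a cubic singular along it.

It remains to bound $h_{r,d}(n)$ from above for $r\geq2$ and $d\geq3$. Set
$$
n^-:=\left\lfloor\frac{N_{r,d}}{r+1}\right\rfloor,\qquad
n^+:=\left\lceil\frac{N_{r,d}}{r+1}\right\rceil.
$$
Independent equations stay independent when a point is removed, and an empty
system stays empty when a point is added. So it is enough to prove non-speciality
for $n=n^-$ and $n=n^+$. If $(r,d,n)$ is sporadic, it is enough to prove that
$h_{r,d}(n-1)\leq\nu_{r,d}(n-1)$ and $h_{r,d}(n)\leq1$, since a further general
point then makes the system empty.

\section{The degeneration}\label{deg}

In this section we prove the theorem for $d\geq4$, by induction on $r$ and $d$. We
use the case $d=3$, which is proved independently in Section \ref{cubics}.

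\subsection{Two useful lemmas}

\begin{lemma}\label{simple}
Let $K$ be a vector space of forms of the same degree, let $H$ be a hyperplane,
and let $K_H\subseteq K$ consist of the forms vanishing on $H$. Let
$a_1,\dots,a_u$ be general points of $H$.
\begin{enumerate}
\item[(i)] The members of $K$ vanishing at all the $a_i$ form a space of dimension
at most $\max\{\dim K-u,\ \dim K_H\}$.
\item[(ii)] If $K_H=0$ and $\Sigma\subseteq\p(K)$ is a closed set of dimension less
than $u$, then no member of $\Sigma$ vanishes at all the $a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Impose the points one at a time. Vanishing at a general point of $H$ lowers the
dimension of any irreducible subvariety of $\p(K)$ which is not contained in
$\p(K_H)$.
\end{proof}

If a form $F$ is singular at $p$, Euler's formula gives $\Hess F(p)\,p=0$, so the
Hessian matrix has rank at most $r$. We say that $p$ is an \emph{ordinary node} of
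$F$ if the rank is $r$.

\begin{lemma}[Terracini]\label{terracini}
Suppose that $h_{r,d}(n)>h_{r,d}(n-1)-(r+1)$. If $p_1,\dots,p_n$ are general, then
no form of degree $d$ singular at these points has an ordinary node at $p_n$.
\end{lemma}

\begin{proof}
Let $V$ be the space of forms singular at $p_1,\dots,p_{n-1}$, and let
$\phi_p:V\to\C^{r+1}$ be the gradient at $p\in\C^{r+1}$. Near $p=p_n$ this map has
constant rank, which is at most $r$ by hypothesis. Hence, given
$0\neq F\in\ker\phi_p$ and $\xi\in\C^{r+1}$, there is a holomorphic family
$F_s\in V$ with $F_0=F$ and $\nabla F_s(p+s\xi)=0$. Differentiating at $s=0$ we get
$\phi_p(\dot F)=-\Hess F(p)\,\xi$. So the image of $\phi_p$ contains that of
$\Hess F(p)$, which lies in $p^\perp$. As $V\neq0$ and $p$ is general, some member
of $V$ does not vanish at $p$, and by Euler's formula its gradient is not in
$p^\perp$. Therefore $\Hess F(p)$ has smaller rank than $\phi_p$.
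\end{proof}

\subsection{The limit system}

Let $r\geq2$, $d\geq4$ and $n=u+\eps+w$, where $u,\eps,w\geq0$ and $\eps\leq r$.
Take coordinates $(x,y)=(x,y_1,\dots,y_r)$ and let $H=\{x=0\}$. Choose general
vectors $a_1,\dots,a_u,b_1,\dots,b_\eps\in\C^r$, which we also regard as points of
$H$, and general points $c_1,\dots,c_w\in\p^r$. Let $K$ be the space of forms $G$
of degree $d-1$ such that
$$
G\text{ is singular at }c_1,\dots,c_w,\qquad
\nabla_yG(0,b_j)=0\quad(j=1,\dots,\eps).
$$
Any $\eps\leq r$ points lie on a hyperplane, so the $b_j$ and the $c_l$ together
are general points of $\p^r$. At each $b_j$ we have omitted one of the equations
of a double point. Moreover the members of $K_H$ are of the form $xG'$, with $G'$
singular at the $c_l$. Hence
\begin{equation}\label{dimK}
\dim K\leq h_{r,d-1}(\eps+w)+\eps,\qquad \dim K_H\leq h_{r,d-2}(w).
\end{equation}

\begin{prop}\label{limit}
{\rm(i)} In the above notation,
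$$
h_{r,d}(n)\leq\big(h_{r-1,d}(u)-\eps\big)_+
+\max\big\{h_{r,d-1}(\eps+w)+\eps-u,\ h_{r,d-2}(w)\big\}.
$$
{\rm(ii)} Suppose that $h_{r,d}(n)>h_{r,d}(n-1)-(r+1)$, that $K_H=0$, that
$\dim K\leq u+1$, and that some member of $K$ has an ordinary node at $c_w$. Then
$$h_{r,d}(n)\leq\big(h_{r-1,d}(u)-\eps\big)_+.$$
\end{prop}

\begin{proof}
Consider the $n$ points $(t^3,a_i)$, $(t,b_j)$, $c_l$. They are general for $t=1$,
hence for all but finitely many $t$. For $t\neq0$ a form of degree $d$ can be
written uniquely as
$$
F=t^2A(y)+xG(x,y).
$$
Let $\Lambda_t$ be the space of pairs $(A,G)$ for which $F$ is singular at the $n$
points. Along some sequence $t\to0$ the spaces $\Lambda_t$ converge in the
Grassmannian to a space $\Lambda_0$ of dimension $h_{r,d}(n)$. In the following
table, the middle column lists equations satisfied on $\Lambda_t$, and the last
column lists their limits, which are satisfied on $\Lambda_0$.
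$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{point} & t\neq0 & t=0\\ \hline
(t^3,a_i) & t^{-2}\nabla_yF=\nabla A+t\nabla_yG=0 & \nabla A(a_i)=0\\
          & \partial_xF=G+t^3\partial_xG=0 & G(0,a_i)=0\\ \hline
(t,b_j)   & t^{-1}\nabla_yF=t\nabla A+\nabla_yG=0 & \nabla_yG(0,b_j)=0\\
          & t^{-2}(F-x\,\partial_xF)=A-\partial_xG=0 & A(b_j)=\partial_xG(0,b_j)\\ \hline
c_l       & \nabla F=t^2\nabla A+\nabla(xG)=0 & G\text{ singular at }c_l
\end{array}
$$
Now project $\Lambda_0$ by $(A,G)\mapsto G$. The kernel consists of forms $A$ on
$H$ which are singular at the $a_i$ and vanish at the general points $b_j$, so its
dimension is at most $(h_{r-1,d}(u)-\eps)_+$. The image consists of members of $K$
vanishing at the $a_i$. Part (i) follows from Lemma \ref{simple}(i) and
\eqref{dimK}.

For (ii) we show that the image is zero. If $(A,G)\in\Lambda_0$, then $xG$ is a
limit of forms $F$ as above. By Lemma \ref{terracini} their Hessians at $c_w$ have
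rank less than $r$. The same is then true of
$\Hess(xG)(c_w)=x(c_w)\Hess G(c_w)$. The members of $K$ with this property form a
proper closed subset $\Sigma\subset\p(K)$, so $\dim\Sigma<u$. By Lemma
\ref{simple}(ii), $G=0$.
\end{proof}

Except for quartics with $r\leq5$, we shall take $n\in\{n^-,n^+\}$ and choose
\begin{equation}\label{choice}
N_{r-1,d}=ru+\eps,\quad 0\leq\eps<r,\qquad w:=n-u-\eps.
\end{equation}
We write $\nu:=\nu_{r,d}(n)$. From $N_{r,d}=N_{r-1,d}+N_{r,d-1}$ we get
\begin{equation}\label{virtual}
\nu_{r,d-1}(\eps+w)=\nu+u-\eps,\qquad
\nu_{r,d-2}(w)=\nu-(N_{r-1,d-1}-u-r\eps).
\end{equation}

\begin{lemma}\label{step}
Let $d\geq5$, or $d=4$ and $r\geq6$. Assume that Theorem \ref{AH} holds for the
pairs $(r-1,d)$ and $(r,d-1)$. If $w\geq0$ and $h_{r,d-2}(w)\leq\nu_+$, then
$\LL_{r,d}(2^n)$ is non-special.
\end{lemma}

\begin{proof}
The triple $(r-1,d,u)$ is not sporadic, so $h_{r-1,d}(u)=\eps$. The monomials
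$y_i^2y_j$ show that $N_{r-1,d}\geq N_{r-1,3}\geq r^2$, whence $u\geq r>\eps$. By
\eqref{virtual}, whether or not $(r,d-1,\eps+w)$ is sporadic,
$$
h_{r,d-1}(\eps+w)+\eps-u\leq\max\{\nu+u-\eps,\,1\}+\eps-u\leq\nu_+.
$$
Now Proposition \ref{limit}(i) gives $h_{r,d}(n)\leq\nu_+$.
\end{proof}

\subsection{Quartics}

\subsubsection{Quartics in $\p^r$, $r\leq5$}
Proposition \ref{limit}(i) gives the following bounds. Each row uses only the
previous rows and the cases $r=1$ and $d\leq3$.
$$
\begin{array}{cc|c|ccc|c}
r&n&(u,\eps,w)&h_{r-1,4}(u)&h_{r,3}(\eps+w)&h_{r,2}(w)&h_{r,4}(n)\leq\\ \hline
2&4&(2,1,1)&1&4&3&3\\
2&5&(2,1,2)&1&1&1&1\\
3&8&(4,0,4)&3&4&0&3\\
3&9&(5,1,3)&1&4&1&1\\
4&13&(8,0,5)&3&10&0&5\\
5&20&(13,0,7)&5&14&0&6
\end{array}
$$
The bound is $1$ in the two sporadic cases and $\nu_{r,4}(n)$ in the others, so it
is always attained. By Section \ref{specials}, we are left with proving that
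$h_{4,4}(14)\leq1$ and $h_{5,4}(21)=0$.

In both cases we use Proposition \ref{limit}(ii) with $w=r+1$, so that $K_H=0$.
Choose new coordinates $z_0,\dots,z_r$ in which the $c_l$ are the coordinate points
and $c_w=(1,0,\dots,0)$. The cubics singular at the $c_l$ are the
\emph{squarefree} ones, that is, the combinations of the monomials $z_iz_jz_l$ with
$i,j,l$ distinct.

For $r=4$ and $n=14$ take $(u,\eps,w)=(9,0,5)$. We have
$h_{4,4}(14)>0=h_{4,4}(13)-5$ and $\dim K=10$, and $z_0(z_1z_2+z_3z_4)\in K$ has an
ordinary node at $c_w$. Hence $h_{4,4}(14)\leq h_{3,4}(9)=1$.

For $r=5$ and $n=21$ suppose that $h_{5,4}(21)>0=h_{5,4}(20)-6$, and take
$(u,\eps,w)=(14,1,6)$. By \eqref{dimK}, $\dim K\leq15$. Rescale the $z_i$ so that
$b_1=(1,\dots,1)$. The quadratic form
$$
q=z_1z_2+z_2z_3+z_3z_4+z_4z_5-4z_5z_1
$$
vanishes at $(1,\dots,1)$ and has Hessian determinant $-8$. Since
$h_{4,3}(6)=h_{4,3}(5)-5$, there is a squarefree cubic $C(z_1,\dots,z_5)$ with any
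prescribed gradient at $(1,\dots,1)$. We take this gradient opposite to that of
$q$. Then $z_0q+C$ is singular at $b_1$, so it lies in $K$, and it has an ordinary
node at $c_w$. Hence $h_{5,4}(21)\leq h_{4,4}(14)-1=0$, a contradiction.

\subsubsection{Quartics in $\p^r$, $r\geq6$}
By Lemma \ref{step} and induction on $r$, it suffices to show that $w>r$ in
\eqref{choice}, for then $h_{r,2}(w)=0$. We have
$$
w>\frac{N_{r,4}}{r+1}-1-\frac{N_{r-1,4}}{r}-\eps=\frac{(r+2)(r+3)}{8}-1-\eps,
$$
so it is enough that $(r+2)(r+3)\geq8(r+1+\eps)$. For $r\geq11$ this follows from
$\eps<r$. For $r=6,7,8,9,10$ it holds because $\eps=0,0,2,0,5$ respectively.

\subsection{Proof of Theorem \ref{AH} for $d\geq5$}
Make the choice \eqref{choice} and put $M:=N_{r-1,d-1}$. Since
$N_{r-1,d}=M(r+d-1)/d$, we have
$$
r(M-u-r\eps)=(r-1)\Big(\frac{d-1}{d}M-(r+1)\eps\Big).
$$
This is non-negative, because $r(r+2)(r+3)\geq30(r-1)$ gives
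$$
\frac{d-1}{d}M\geq\frac45\binom{r+3}{4}\geq(r+1)(r-1)\geq(r+1)\eps.
$$
By \eqref{virtual}, $\nu_{r,d-2}(w)\leq\nu$. As $\nu\leq r<N_{r,d-2}$, it follows
that $w>0$. By induction $h_{r,d-2}(w)\leq\nu_+$, unless $(r,d-2,w)$ is sporadic
and $\nu\leq0$. But $\nu\leq0$ means that $n=n^+$, and then for
$$
(r,d)=(2,6),\ (3,6),\ (4,6),\ (4,5)\quad\text{we find}\quad w=6,\ 11,\ 21,\ 12,
$$
whereas the sporadic values are $5,9,14,7$. Lemma \ref{step} concludes the proof.
\qed

\section{Cubics}\label{cubics}

Let $r\geq2$, and take the first $r+1$ double points at the coordinate points of a
system of coordinates $z_0,\dots,z_r$. The cubics singular there are the squarefree
ones, which form a space of dimension $\binom{r+1}{3}=\nu_{r,3}(r+1)$. Setting
$$
\rho=\rho_r:=\frac{r(r-1)}{6},
$$
we have $\nu_{r,3}(r+1+k)=(r+1)(\rho-k)$. So we must add $k=\lfloor\rho\rfloor$ or
$k=\lceil\rho\rceil$ further double points. As in \cite{BO}, we place them on a
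subspace of codimension three.

Choose general vectors $\xi_0,\dots,\xi_r\in\C^3$, and put
$$
\xi(z):=\sum_i z_i\xi_i,\qquad L:=\{\xi(z)=0\}\cong\p^{r-3}
$$
(so $L$ is empty if $r=2$). Let $W_r$ be the space of squarefree cubics vanishing
on $L$, and let $\omega_r(k)$ be the dimension of the space of those singular at
$k$ general points of $L$. By semicontinuity and restriction to $L$,
\begin{equation}\label{restr}
h_{r,3}(r+1+k)\leq h_{r-3,3}(k)+\omega_r(k)\qquad(r\geq3).
\end{equation}

\subsection{The kernel system}
For each set $S$ of four indices there is a unique point $p_S\in L$ whose non-zero
coordinates are exactly those indexed by $S$. To a skew-symmetric matrix
$c=(c_{ij})_{0\leq i,j\leq r}$ we attach the cubic
\begin{align*}
F_c&:=\sum_{i<j}c_{ij}\,z_iz_j\det(\xi_i,\xi_j,\xi(z))\\
&\phantom{:}=\sum_{i<j<l}(c_{ij}+c_{jl}+c_{li})\det(\xi_i,\xi_j,\xi_l)\,z_iz_jz_l.
\end{align*}
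The first expression vanishes on $L$ and the second is squarefree, so
$F_c\in W_r$. We call a triple $\{i,j,l\}$ \emph{flat} if
$c_{ij}+c_{jl}+c_{li}=0$, that is, if $z_iz_jz_l$ does not occur in $F_c$. A
\emph{shift} $c_{ij}\mapsto c_{ij}+s_i-s_j$ does not change $F_c$.

\begin{lemma}\label{normal}
\begin{enumerate}
\item[(i)] Every member of $W_r$ is $F_c$ for a unique $c$ with $c_{0j}=0$ for all
$j$. In particular $\dim W_r=\binom r2=3\rho$.
\item[(ii)] $F_c$ is singular at $p\in L$ if and only if
$\sum_{i<j}c_{ij}\,p_ip_j\,\xi_i\times\xi_j=0$.
\item[(iii)] If $F_c$ is singular at $p_S$, then all the triples in $S$ are flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $F\in W_r$, there is a unique $c$ with $c_{0j}=0$ such that $F-F_c$ has no
term $z_0z_iz_j$. Evaluating $F-F_c$ at $p_{\{0,i,j,l\}}$, we see that it has no
term $z_iz_jz_l$ either.

(ii) Differentiate the first expression for $F_c$ at $p$, using that $\xi(p)=0$ and
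that $z\mapsto\xi(z)$ is onto $\C^3$.

(iii) Let $S=\{g,i,j,l\}$. After a shift, $c_{gi}=c_{gj}=c_{gl}=0$. The vectors
$\xi_i\times\xi_j$, $\xi_j\times\xi_l$, $\xi_i\times\xi_l$ are independent, so (ii)
gives $c_{ij}=c_{jl}=c_{il}=0$.
\end{proof}

When $c_{0j}=0$ for all $j$, a double point at $p_{\{0,i,j,l\}}$ thus forces
$c_{ij}=c_{jl}=c_{il}=0$. In particular
\begin{equation}\label{small}
\omega_3(1)=0,\qquad\omega_4(1)\leq3,\qquad\omega_4(2)\leq1,
\end{equation}
where for the last bound we use $S=\{0,1,2,3\}$ and $S=\{0,1,2,4\}$, which leave
only $c_{34}$.

\begin{lemma}\label{cycle}
If $r=5$ or $r\geq8$, then
$\omega_r(\lfloor\rho_r\rfloor)\leq\omega_{r-3}(\lfloor\rho_{r-3}\rfloor)$.
\end{lemma}

\begin{proof}
Put $m:=r-2=\rho_r-\rho_{r-3}$, so that $m=3$ or $m\geq6$. Call the indices
$0,\dots,m-1$ \emph{old}, regard them as elements of $\Z/m$, and call the other
three $\alpha,\beta,\gamma$. Setting $z_\alpha=z_\beta=z_\gamma=0$ maps $W_r$ to
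$W_{r-3}$. Place $\lfloor\rho_{r-3}\rfloor$ of the double points generically on
$L\cap\{z_\alpha=z_\beta=z_\gamma=0\}$. It suffices to choose the other $m$ points
of $L$ so that a cubic $F_c$ which is singular at them, and whose image in
$W_{r-3}$ is zero, must vanish.

Label the edges $\{i,i+1\}$ of the cycle $\Z/m$, in order, as follows. Start with
the three labels $\beta\gamma,\alpha\beta,\alpha\gamma$, taken once if $m$ is odd
and twice if $m$ is even. Then repeat $\alpha\beta,\alpha\gamma$ until the cycle
closes. Adjacent edges have different labels, and each $\beta\gamma$ is preceded by
$\alpha\gamma$ and followed by $\alpha\beta$. For each edge take the point $p_S$,
where $S$ consists of the two ends of the edge and the two indices of its label.

Let $F_c$ be as above. All the triples of old indices are flat, so after a shift
$c_{ij}=0$ for all old $i,j$. Shifting at $\beta$ and $\gamma$, we may also assume
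$c_{\alpha\beta}=c_{\alpha\gamma}=0$. Put $\lambda:=c_{\beta\gamma}$. By Lemma
\ref{normal}(iii), the edge $\{i,i+1\}$ gives
$$
\begin{array}{ll}
c_{i\alpha}=c_{i\beta}=c_{i+1,\beta}=c_{i+1,\alpha}
 &\text{if its label is }\alpha\beta,\\
c_{i\alpha}=c_{i\gamma}=c_{i+1,\gamma}=c_{i+1,\alpha}
 &\text{if its label is }\alpha\gamma,\\
c_{i\gamma}=c_{i\beta}+\lambda=c_{i+1,\beta}+\lambda=c_{i+1,\gamma}
 &\text{if its label is }\beta\gamma.
\end{array}
$$
In the third case the two adjacent edges give $c_{i\alpha}=c_{i\gamma}$ and
$c_{i+1,\beta}=c_{i+1,\alpha}$, so that $c_{i\alpha}=c_{i+1,\alpha}+\lambda$. Going
once around the cycle we obtain $\lambda=0$ or $2\lambda=0$. Hence $\lambda=0$, and
$c_{i\alpha}$ does not depend on $i$. Two different labels meet at each $i$, so
$c_{i\alpha}=c_{i\beta}=c_{i\gamma}$. Every triple is now flat, and $F_c=0$.
\end{proof}

\begin{prop}\label{kernel}
If $r\geq3$, $r\neq4$ and $k\in\{\lfloor\rho\rfloor,\lceil\rho\rceil\}$, then
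$\omega_r(k)\leq3(\rho-k)_+$.
\end{prop}

\begin{proof}
Write the members of $W_r$ as in Lemma \ref{normal}(i), and regard $1,\dots,7$ as
the points of the Fano plane. For $r=7$ we have $\rho=7$. Take the points
$p_{\{0\}\cup\ell}$, where $\ell$ runs over the seven lines. Any two indices lie on
a line, so all the $c_{ij}$ vanish, and $\omega_7(7)=0$.

For $r=6$ we have $\rho=5$. Take the points $p_{\{0\}\cup\ell}$ for the four lines
not containing $7$. They leave only the entries $c_{ij}$ of three disjoint pairs,
namely the pairs collinear with $7$. The three corresponding vectors
$\xi_i\times\xi_j$ are independent, as the $\xi_i$ are general. A general point of
$L$ has no zero coordinate, so by Lemma \ref{normal}(ii) a double point there makes
these entries vanish too. Hence $\omega_6(5)=0$.

Together with \eqref{small} and Lemma \ref{cycle}, this settles
$r\equiv0,1\pmod3$, where $\rho$ is an integer. For $r\equiv2\pmod3$ we have
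$3(\rho-\lfloor\rho\rfloor)=1$, and Lemma \ref{cycle} gives
$\omega_r(\lfloor\rho\rfloor)\leq\omega_2(0)=1$. A non-zero $F_c$ has a triple which
is not flat, so it is not singular at $p_S$ if $S$ contains that triple. Thus one
more point gives $\omega_r(\lceil\rho\rceil)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{AH} for $d=3$}
For $r=2$ the only squarefree cubic is $z_0z_1z_2$, and the claim is clear. For
$r=4$, \eqref{restr} and \eqref{small} give $h_{4,3}(6)\leq2+3=\nu_{4,3}(6)$ and
$h_{4,3}(7)\leq0+1$, as required.

Let $r\geq3$, $r\neq4,7$ and $k\in\{\lfloor\rho\rfloor,\lceil\rho\rceil\}$. Since
$N_{r-3,3}=(r-2)\rho$ and $r-3\neq4$, induction gives
$h_{r-3,3}(k)=(r-2)(\rho-k)_+$. By \eqref{restr} and Proposition \ref{kernel},
$$
h_{r,3}(r+1+k)\leq(r-2)(\rho-k)_++3(\rho-k)_+=\nu_{r,3}(r+1+k)_+.
$$
For $r=7$ the system on $L$ is the sporadic one, and we argue directly.

\subsection{Cubics in $\p^7$}
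We have to show that $h_{7,3}(15)=0$. Index the coordinates by $\infty$ and by
$t\in\Z/7$, and let $e_\infty,e_t$ be the coordinate points. The triples
$\ell_t=\{t+1,t+2,t+4\}$ are the lines of a Fano plane. Let $F$ be a cubic singular
at the eight coordinate points and at the seven points
$$
q_t:=e_\infty+e_{t+1}+e_{t+2}+e_{t+4}.
$$
The restriction of $F$ to the $\p^3$ spanned by $e_\infty,e_{t+1},e_{t+2},e_{t+4}$
is singular at five points in linearly general position. It is therefore zero,
because $h_{3,3}(5)=0$. So the squarefree cubic $F$ does not involve $z_\infty$,
nor the monomials indexed by the lines $\ell_t$. The remaining $28$ monomials are
indexed by the triples
$$
\{t,t+1,t+2\},\quad\{t,t+2,t+4\},\quad\{t,t+1,t+4\},\quad\{t+3,t+5,t+6\}.
$$
Let $A_t,B_t,C_t,D_t$ be their respective coefficients in $F$. The derivatives of
$F$ with respect to $z_t,z_{t+3},z_{t+6},z_{t+5}$ vanish at $q_t$. After translating
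the index, these four equations read
\begin{gather*}
A_t+B_t+C_t=0,\\
-D_t=A_{t-3}+A_{t+3}=B_{t-1}+B_{t+1}=C_{t-2}+C_{t+2}.
\end{gather*}
(Their matrix is the adjacency matrix of the Coxeter graph.) The space of solutions
is invariant under $t\mapsto t+1$, so it is spanned by solutions of the form
$(A_t,B_t,C_t,D_t)=\zeta^t(A,B,C,D)$ with $\zeta^7=1$. Put
$\theta_j:=\zeta^j+\zeta^{-j}\neq0$. The equations become
$$
-D=\theta_3A=\theta_1B=\theta_2C,\qquad
D\,(\theta_1\theta_2+\theta_2\theta_3+\theta_1\theta_3)=0.
$$
The last factor equals $2(\theta_1+\theta_2+\theta_3)$, which is $12$ if $\zeta=1$
and $-2$ otherwise. Hence $A=B=C=D=0$ and $F=0$. By semicontinuity
$h_{7,3}(15)=0$, and the proof of Theorem \ref{AH} is complete. \qed

\end{document}
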